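\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{axiom}{Axiom}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Gs}{\mathcal{G}}
\newcommand{\BK}{B_0(\Sigma,K)}
\newcommand{\dd}{\,\mathrm{d}}

\title{Absolute and Relative Ambiguity Attitudes:\\ A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give elementary proofs of the two main theorems of Fabbri, Principi, and Stanca (2024), which represent decreasing absolute and decreasing relative ambiguity aversion for preferences that need not be convex. In each case we write down the aggregators explicitly and verify the representation by evaluating them at a point mass. The proofs need no extension of the certainty equivalent, no semicontinuous envelope, and no duality theorem. They cover every state space and every range of utility. Their only external input is the mixture space theorem.
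\end{abstract}

\section{Introduction}

Many of the models developed in response to Ellsberg (1961) hold ambiguity aversion fixed as the decision maker becomes better off. The experiments of Baillon and Placido (2019) indicate that it often declines. Fabbri, Principi, and Stanca (2024), henceforth FPS, characterize such a decline, in absolute and in relative terms, through the criterion
\begin{equation}\label{eq:intro}
V(f)=\max_{G\in\Gs}\ \inf_{p\in\Delta(S)}G\left(\int u(f)\dd p,\,p\right),
\end{equation}
where $u$ is an affine utility and $\Gs$ is a family of quasiconvex aggregators.

FPS obtain the aggregators in several stages. They extend the certainty equivalent to an unbounded range of utilities and write it as a maximum of quasiconcave functionals. They regularize these by semicontinuous envelopes, with cases depending on the endpoints of $u(X)$. They then apply a quasiconcave duality theorem and show that the relevant property survives each operation. This paper replaces all of these stages with one formula for each theorem.

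\paragraph{MBA preferences.} The starting point is the same as in FPS. A monotone, Bernoulli, Archimedean (MBA) preference evaluates an act $f$ by $I(u(f))$, where the certainty equivalent $I$ is monotone, normalized, and continuous (Lemma \ref{lem:MBA}). We attach an aggregator $G_\xi$ to each utility profile $\xi$. Its worst-case value never exceeds $I$ and agrees with $I$ at $\xi$. These two facts give \eqref{eq:intro}.

\paragraph{Decreasing absolute ambiguity aversion.} This axiom amounts to $I(\varphi+k)\geq I(\varphi)+k$ for $k\geq0$. A suitable choice of mixing weight yields the inequality from a single application of the axiom. For Theorem \ref{thm:abs} we then take
\begin{equation}\label{eq:Gabs}
G_\xi(t,p)=
\begin{cases}
I(\xi)+t-\int\xi\dd p & \text{if } t\geq\int\xi\dd p,\\
-\infty & \text{otherwise.}
\end{cases}
\end{equation}
This is a nondecreasing transformation of an affine function, so it is quasiconvex. If a profile $\varphi$ falls below $\xi$ in some state, the point mass on that state gives the value $-\infty$. Otherwise the worst-case value is $I(\xi)+\min(\varphi-\xi)$, which is at most $I(\varphi)$.

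\paragraph{Decreasing relative ambiguity aversion.} When the worst consequence has utility zero, this axiom amounts to $I(\lambda\varphi)\geq\lambda I(\varphi)$ for $\lambda\geq1$. For Theorem \ref{thm:rel} we scale $\xi$ instead of shifting it:
\begin{equation}\label{eq:Grel}
G_\xi(t,p)=\sup\left\{\lambda I(\xi):\ \lambda\geq1,\ \lambda\int\xi\dd p\leq t\right\},\qquad \sup\emptyset=-\infty.
\end{equation}
In both verifications, $I$ is evaluated only at profiles lying between $\xi$ and $\varphi$. This is why the endpoints of $u(X)$ play no role in the construction.

\paragraph{Related literature.} Theorems \ref{thm:abs} and \ref{thm:rel} are Theorems 1 and 2 of FPS; our contribution is their proof. Lemma \ref{lem:MBA} is due to Cerreia-Vioglio et al.\ (2011a). FPS cite it, and we include a proof for completeness. The absolute axiom and its connection with constant superadditivity come from Xue (2020). Lemmas \ref{lem:abs} and \ref{lem:rel}, which translate the axioms into properties of $I$, appear in FPS. They prove the first by a continuity argument and a chain of small shifts, adapted from Cerreia-Vioglio et al.\ (2014), and we need neither. Our proof of the second is essentially theirs. The duality theorem that we avoid is from Cerreia-Vioglio et al.\ (2011b).

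The closest antecedent of our construction is the identity
\[
I(\varphi)=\max_{\xi\leq\varphi}\{I(\xi)+\min(\varphi-\xi)\},
\]
which FPS adapt from Proposition A.3 of Han et al.\ (2021). FPS use this identity and a multiplicative counterpart for a separate pair of representations, in which the set of maximization depends on the act. Our observation is that the constraint $\xi\leq\varphi$ can be moved inside the aggregator, where the infimum over beliefs enforces it, without losing any property required in \eqref{eq:intro}.

Criterion \eqref{eq:intro} was introduced, for finite state spaces, by Chandrasekher et al.\ (2022). Representing a functional as an envelope of simpler ones, one for each point of its domain, is a familiar device. See that paper, Xia (2020), Castagnoli et al.\ (2022), and Laeven et al.\ (2023). The use of min-type functions for this purpose is classical in abstract convexity (Rubinov, 2000; Rubinov and Singer, 2001).

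\section{Mathematical preliminaries}

Let $S$ be a nonempty set of states, $\Sigma$ an algebra on $S$, and $X$ a nonempty convex set of consequences. The set $\F$ of \emph{acts} consists of the $\Sigma$-measurable maps $S\to X$ with finite range. Acts are mixed state by state, and consequences are viewed as constant acts. We write $\Delta(S)$ for the finitely additive probabilities on $\Sigma$. It contains the point mass $\delta_s$ for each $s\in S$, whether or not $\{s\}\in\Sigma$.

For an interval $K\subseteq\R$, let $\BK$ be the set of $\Sigma$-measurable maps $S\to K$ with finite range, under the supremum norm. A functional $I:\BK\to[-\infty,\infty]$ is
\begin{itemize}[itemsep=0pt]
\item \emph{monotone} if $\varphi\geq\psi$ implies $I(\varphi)\geq I(\psi)$;
\item \emph{normalized} if $I(c)=c$ for every constant $c\in K$;
\item \emph{constant superadditive} if $I(\varphi+k)\geq I(\varphi)+k$ for $k\geq0$;
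\item \emph{positively superhomogeneous} if $I(\gamma\varphi)\leq\gamma I(\varphi)$ for $\gamma\in(0,1)$.
\end{itemize}
Each inequality is required whenever both arguments belong to $\BK$. A monotone and normalized $I$ is real-valued, since
\begin{equation}\label{eq:between}
\min\varphi\leq I(\varphi)\leq\max\varphi.
\end{equation}

An \emph{aggregator} is a function $G:\R\times\Delta(S)\to[-\infty,\infty]$ that is nondecreasing in its first argument and jointly quasiconvex. The latter means that its value at a mixture of two points is at most the larger of its values at those points. We call $G$ \emph{constant superadditive} if $G(t+k,p)\geq G(t,p)+k$, and \emph{positively superhomogeneous} if $G(\gamma t,p)\leq\gamma G(t,p)$, for all $t\in\R$, $p\in\Delta(S)$, $k\geq0$, and $\gamma\in(0,1)$. A family $\Gs$ of aggregators is \emph{linearly continuous} if the maximum in
\[
I_{\Gs}(\varphi)=\max_{G\in\Gs}\ \inf_{p\in\Delta(S)}G\left(\int\varphi\dd p,\,p\right)
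\]
is attained for each $\varphi\in\BK$ and $I_{\Gs}$ is continuous on $\BK$.

Whenever an affine $u:X\to\R$ is given, $K$ denotes the interval $u(X)$. Every $\varphi\in\BK$ is then of the form $u(f)$: choose one consequence for each value of $\varphi$.

\section{Monotone, Bernoulli, Archimedean preferences}

A binary relation $\succsim$ on $\F$, with strict part $\succ$ and symmetric part $\sim$, is \emph{MBA} if it satisfies the following four axioms.

\begin{axiom}[weak order]
The relation $\succsim$ is transitive and complete.
\end{axiom}

\begin{axiom}[risk independence]
For $x,y,z\in X$ and $\alpha\in(0,1)$, $x\succ y$ implies $\alpha x+(1-\alpha)z\succ\alpha y+(1-\alpha)z$.
\end{axiom}

\begin{axiom}[archimedean continuity]
For acts $f\succ g\succ h$, some $\alpha,\beta\in(0,1)$ satisfy $\alpha f+(1-\alpha)h\succ g\succ\beta f+(1-\beta)h$.
\end{axiom}

\begin{axiom}[monotonicity]
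We have $f\succsim g$ whenever $f(s)\succsim g(s)$ in every state $s$.
\end{axiom}

\begin{lemma}[Cerreia-Vioglio et al., 2011a, Proposition 1]\label{lem:MBA}
A relation $\succsim$ is MBA if and only if there are an affine $u:X\to\R$ and a monotone, normalized, continuous $I:\BK\to\R$ such that, for all $f,g\in\F$,
\[
f\succsim g\iff I(u(f))\geq I(u(g)).
\]
\end{lemma}

We call such a pair $(u,I)$ a \emph{representation} of $\succsim$.

\begin{remark}\label{rem:axioms}
We state the axioms in their standard form. FPS print risk independence with $\sim$ in place of $\succ$, and allow the archimedean weights to lie in $[0,1]$. Their proofs start from the representation in Lemma \ref{lem:MBA}, so they treat exactly the preferences considered here. The printed wording cannot be taken literally, since both theorems would then fail even with one state (Appendix \ref{app:remark}).
\end{remark}

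\section{Absolute ambiguity attitudes}

The first attitude requires that a preference for an act over a sure consequence persist when a sure component common to both is improved.

\begin{axiom}[decreasing absolute ambiguity aversion]
Let $f\in\F$, $\alpha\in(0,1)$, and $x,y,z\in X$ with $y\succsim x$. Then
\[
\alpha f+(1-\alpha)x\succsim\alpha z+(1-\alpha)x\implies\alpha f+(1-\alpha)y\succsim\alpha z+(1-\alpha)y.
\]
\end{axiom}

\begin{theorem}\label{thm:abs}
For a binary relation $\succsim$ on $\F$, conditions (i) and (ii) are equivalent.
\begin{enumerate}[label=(\roman*)]
\item The relation is MBA and satisfies decreasing absolute ambiguity aversion.
\item There are an affine $u:X\to\R$ and a linearly continuous family $\Gs$ of constant superadditive aggregators such that, for all $f,g\in\F$ and $x\in X$,
\begin{equation}\label{eq:rep}
f\succsim g\iff I_{\Gs}(u(f))\geq I_{\Gs}(u(g)),\qquad\text{and}\qquad I_{\Gs}(u(x))=u(x).
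\end{equation}
\end{enumerate}
\end{theorem}

The proof shows that, for any representation $(u,I)$, one can take $\Gs=\{G_\xi:\xi\in\BK\}$ with $G_\xi$ given by \eqref{eq:Gabs}. In the dual-self reading of Chandrasekher et al.\ (2022), the optimistic self names a benchmark $\xi$ that the act dominates. The pessimistic self replies with the state in which the act improves least on that benchmark.

\section{Relative ambiguity attitudes}

A consequence $x_*$ is \emph{worst} if $x\succsim x_*$ for every $x\in X$. The second attitude requires that a preference for an act over a sure consequence persist when the weight that both place on $x_*$ is reduced.

\begin{axiom}[decreasing relative ambiguity aversion]
Let $f\in\F$, $y\in X$, and $0<\alpha\leq\beta<1$. Then
\[
\alpha f+(1-\alpha)x_*\succsim\alpha y+(1-\alpha)x_*\implies\beta f+(1-\beta)x_*\succsim\beta y+(1-\beta)x_*.
\]
\end{axiom}

\begin{theorem}\label{thm:rel}
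For a binary relation $\succsim$ on $\F$, conditions (i) and (ii) are equivalent.
\begin{enumerate}[label=(\roman*)]
\item The relation is MBA, has a worst consequence, and satisfies decreasing relative ambiguity aversion.
\item There are an affine $u:X\to\R$ with $\min u(X)=0$ and a linearly continuous family $\Gs$ of positively superhomogeneous aggregators such that \eqref{eq:rep} holds for all $f,g\in\F$ and $x\in X$.
\end{enumerate}
\end{theorem}

Here one can take the aggregators \eqref{eq:Grel}, for any representation $(u,I)$ with $\min u(X)=0$.

\appendix
\section*{Appendix}
\renewcommand{\thesubsection}{\Alph{subsection}}

Appendix \ref{app:math} verifies the two formulas for the aggregators. Appendix \ref{app:proofs} connects them to the axioms.

\subsection{Mathematical appendix}\label{app:math}

Let $K$ be an interval. We use the fact that a simple measurable function lying between two elements of $\BK$ also belongs to $\BK$.

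\subsubsection{Constant superadditivity}

\begin{proposition}\label{prop:abs}
Let $I:\BK\to\R$ be monotone and constant superadditive. Then the functions \eqref{eq:Gabs}, for $\xi\in\BK$, form a family $\Gs$ of constant superadditive aggregators with $I_{\Gs}=I$.
\end{proposition}

\begin{proof}
Write $G_\xi(t,p)=h(t-\int\xi\dd p)$, where $h(r)=I(\xi)+r$ for $r\geq0$ and $h(r)=-\infty$ for $r<0$. The function $h$ is nondecreasing and satisfies $h(r+k)\geq h(r)+k$ for $k\geq0$. So $G_\xi$ is nondecreasing in $t$ and constant superadditive. It is quasiconvex because $t-\int\xi\dd p$ is affine in $(t,p)$ and $h$ is nondecreasing.

Fix $\varphi\in\BK$ and let $m=\min(\varphi-\xi)$. The least value of $\int(\varphi-\xi)\dd p$ is $m$, attained at a point mass. Hence
\[
\inf_{p\in\Delta(S)}G_\xi\left(\int\varphi\dd p,\,p\right)=h(m).
\]
If $m<0$, this is $-\infty$. If $m\geq0$, then $\xi\leq\xi+m\leq\varphi$, so
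\[
h(m)=I(\xi)+m\leq I(\xi+m)\leq I(\varphi).
\]
For $\xi=\varphi$ the value is $I(\varphi)$. Thus the maximum over $\xi$ is attained and equals $I(\varphi)$.
\end{proof}

\subsubsection{Positive superhomogeneity}

\begin{proposition}\label{prop:rel}
Let $\min K=0$, and let $I:\BK\to\R$ be monotone, normalized, and positively superhomogeneous. Then the functions \eqref{eq:Grel}, for $\xi\in\BK$, form a family $\Gs$ of positively superhomogeneous aggregators with $I_{\Gs}=I$.
\end{proposition}

\begin{proof}
Fix $\xi$, and call $\lambda\geq1$ \emph{feasible at} $(t,p)$ if $\lambda\int\xi\dd p\leq t$. Raising $t$ preserves feasibility, so $G_\xi$ is nondecreasing in $t$. The constraint is affine in $(t,p)$, so a number feasible at a mixture of two points is feasible at one of them. This gives quasiconvexity. If $\gamma\in(0,1)$ and $\lambda$ is feasible at $(\gamma t,p)$, then $\lambda/\gamma$ is feasible at $(t,p)$. This gives $G_\xi(\gamma t,p)\leq\gamma G_\xi(t,p)$.

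Fix $\varphi\in\BK$. We claim that
\begin{equation}\label{eq:bound}
\inf_{p\in\Delta(S)}G_\xi\left(\int\varphi\dd p,\,p\right)\leq I(\varphi).
\end{equation}
If $\xi=0$, then $G_\xi\leq0\leq I(\varphi)$. Otherwise, let $s$ minimize $\varphi/\xi$ on $\{\xi>0\}$. Every $\lambda$ feasible at $(\varphi(s),\delta_s)$ satisfies $\xi\leq\lambda\xi\leq\varphi$. The second inequality holds on $\{\xi>0\}$ by the choice of $s$, and elsewhere because $\varphi\geq0$. Therefore
\[
\lambda I(\xi)\leq I(\lambda\xi)\leq I(\varphi).
\]
So $G_\xi(\varphi(s),\delta_s)\leq I(\varphi)$, which proves \eqref{eq:bound}. For $\xi=\varphi$, the number $\lambda=1$ is feasible at $(\int\varphi\dd p,p)$ for every $p$, so \eqref{eq:bound} is an equality.
\end{proof}

\subsection{Proofs of the results in the main text}\label{app:proofs}

\begin{proof}[Proof of Lemma \ref{lem:MBA}]
Suppose that $(u,I)$ is given. Then $\succsim$ is a weak order, and $u$ represents it on $X$ because $I$ is normalized. The other three axioms follow from the affinity of $u$ and the continuity and monotonicity of $I$.

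For the converse we use the mixture space theorem (Fishburn, 1970, Theorem 8.4): a weak order on a convex set that satisfies risk independence and archimedean continuity on that set is represented by an affine function. Let $u$ be such a function on $X$. By monotonicity, acts with the same utility profile are indifferent. We may therefore regard $\succsim$ as a monotone, archimedean weak order on $\BK$ that ranks constants by size.

\emph{Certainty equivalents.} Suppose that no constant is indifferent to $\varphi$. Then $[\min\varphi,\max\varphi]$ splits into a nonempty lower interval $L=\{c:\varphi\succ c\}$ and a nonempty upper interval $U=\{d:d\succ\varphi\}$. Archimedean continuity, applied to $d\succ\varphi\succ c$, shows that $L$ has no largest element and $U$ has no smallest. This is impossible. So $\varphi$ is indifferent to a unique constant $I(\varphi)$. The functional $I$ is monotone, normalized, and represents $\succsim$.

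\emph{Continuity.} We prove lower semicontinuity at $\varphi$; upper semicontinuity is symmetric. There is nothing to prove if $I(\varphi)$ is the least element of $K$. Otherwise choose $a\in K$ with $a<\min\varphi$ if possible, and let $a=\min\varphi=\min K$ if not. In both cases $a<I(\varphi)$. For any $c\in(a,I(\varphi))$, archimedean continuity gives $\alpha\in(0,1)$ with $I(\alpha\varphi+(1-\alpha)a)>c$. Every $\psi\in\BK$ close enough to $\varphi$ satisfies $\psi\geq\alpha\varphi+(1-\alpha)a$. This holds on $\{\varphi>a\}$ because $\varphi$ has finite range, and on $\{\varphi=a\}$ because that set is empty unless $a=\min K$. Hence $I(\psi)>c$.
\end{proof}

\subsubsection{Absolute ambiguity attitudes}

\begin{lemma}\label{lem:abs}
A preference with representation $(u,I)$ satisfies decreasing absolute ambiguity aversion if and only if $I$ is constant superadditive.
\end{lemma}

\begin{proof}
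The implication in the axiom reads
\begin{equation}\label{eq:abs}
I(\varphi)\geq c\implies I(\varphi+k)\geq c+k,
\end{equation}
where
\begin{equation}\label{eq:triple}
\begin{gathered}
\varphi=\alpha u(f)+(1-\alpha)u(x),\qquad c=\alpha u(z)+(1-\alpha)u(x),\\
k=(1-\alpha)(u(y)-u(x))\geq0.
\end{gathered}
\end{equation}
So constant superadditivity implies the axiom.

Conversely, let $\varphi,\varphi+k\in\BK$ with $k>0$. By normalization we may assume that $\varphi$ is not constant. Choose $x,y\in X$ with $u(x)=a:=\min\varphi$ and $u(y)=b:=\max\varphi+k$, and set
\[
\alpha=1-\frac{k}{b-a}\in(0,1).
\]
The map $r\mapsto\alpha r+(1-\alpha)a$ sends $[a,b]\subseteq K$ onto $[a,b-k]=[\min\varphi,\max\varphi]$. This interval contains every value of $\varphi$ and, by \eqref{eq:between}, the number $c=I(\varphi)$. Hence \eqref{eq:triple} holds for some $f\in\F$ and $z\in X$, and \eqref{eq:abs} gives $I(\varphi+k)\geq I(\varphi)+k$.
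\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abs}]
Assume (i), and take a representation $(u,I)$ from Lemma \ref{lem:MBA}. Lemma \ref{lem:abs} and Proposition \ref{prop:abs} give a family $\Gs$ of constant superadditive aggregators with $I_{\Gs}=I$. This equality yields both linear continuity and \eqref{eq:rep}.

Assume (ii). The functional $I_{\Gs}$ is continuous and normalized by hypothesis. Each map $\varphi\mapsto G(\int\varphi\dd p,p)$ is monotone and constant superadditive, and infima and maxima preserve both properties. So $(u,I_{\Gs})$ is a representation with $I_{\Gs}$ constant superadditive. Lemmas \ref{lem:MBA} and \ref{lem:abs} give (i).
\end{proof}

\subsubsection{Relative ambiguity attitudes}

\begin{lemma}\label{lem:rel}
A preference with representation $(u,I)$ and $\min u(X)=0$ satisfies decreasing relative ambiguity aversion if and only if $I$ is positively superhomogeneous.
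\end{lemma}

\begin{proof}
Since $u(x_*)=0$, the axiom says that
\begin{equation}\label{eq:rel}
I(\alpha\varphi)\geq\alpha c\implies I(\beta\varphi)\geq\beta c
\end{equation}
for all $\varphi\in\BK$, $c\in K$, and $0<\alpha\leq\beta<1$. Positive superhomogeneity gives $I(\alpha\varphi)\leq(\alpha/\beta)I(\beta\varphi)$, and hence \eqref{eq:rel}.

Conversely, take $c=I(\alpha\varphi)/\alpha$, which lies in $[\min\varphi,\max\varphi]\subseteq K$ by \eqref{eq:between}. Monotonicity and \eqref{eq:rel} give $I(\varphi)\geq I(\beta\varphi)\geq\beta c$ for all $\beta\in[\alpha,1)$. Letting $\beta\uparrow1$ yields $I(\alpha\varphi)\leq\alpha I(\varphi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rel}]
Assume (i), and take a representation $(u,I)$. With $a=u(x_*)$, replace $u$ by $u-a$ and $I$ by $I(\cdot+a)-a$, so that $\min u(X)=0$. Lemma \ref{lem:rel} and Proposition \ref{prop:rel} give a family $\Gs$ of positively superhomogeneous aggregators with $I_{\Gs}=I$. This proves (ii).

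Assume (ii). As in the proof of Theorem \ref{thm:abs}, $(u,I_{\Gs})$ is a representation. Infima and maxima also preserve positive superhomogeneity, and any consequence of utility zero is worst. Lemmas \ref{lem:MBA} and \ref{lem:rel} give (i).
\end{proof}

\subsubsection{Remark \ref{rem:axioms}}\label{app:remark}

The following examples are not used in the proofs. Let $S$ have one state. Let $A:\R\to\R$ be additive, injective, and discontinuous, for instance the $\mathbb{Q}$-linear map that swaps two elements of a Hamel basis and fixes the rest. Its graph is dense in $\R^2$. Rank $X=\R$ by $A(x)$, or rank $X=[0,\infty)$ by $A(\log x)$ with $0$ strictly worst.

Both rankings are monotone weak orders. Indifference is equality, so risk independence holds in its $\sim$ form. Density of the graph gives archimedean continuity, even with weights in $(0,1)$. By additivity, the first ranking satisfies the absolute axiom and the second satisfies the relative axiom. Neither is monotone in the real number $x$, in either direction. So neither is represented by an affine $u$, as \eqref{eq:rep} would require.

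\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

Baillon, A., and L. Placido (2019): ``Testing constant absolute and relative ambiguity aversion,'' \emph{Journal of Economic Theory}, 181, 309--332.

Castagnoli, E., G. Cattelan, F. Maccheroni, C. Tebaldi, and R. Wang (2022): ``Star-shaped risk measures,'' \emph{Operations Research}, 70, 2637--2654.

Cerreia-Vioglio, S., P. Ghirardato, F. Maccheroni, M. Marinacci, and M. Siniscalchi (2011a): ``Rational preferences under ambiguity,'' \emph{Economic Theory}, 48, 341--375.

Cerreia-Vioglio, S., F. Maccheroni, M. Marinacci, and L. Montrucchio (2011b): ``Uncertainty averse preferences,'' \emph{Journal of Economic Theory}, 146, 1275--1330.

Cerreia-Vioglio, S., F. Maccheroni, M. Marinacci, and A. Rustichini (2014): ``Niveloids and their extensions: Risk measures on small domains,'' \emph{Journal of Mathematical Analysis and Applications}, 413, 343--360.

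Chandrasekher, M., M. Frick, R. Iijima, and Y. Le Yaouanq (2022): ``Dual-self representations of ambiguity preferences,'' \emph{Econometrica}, 90, 1029--1061.

Ellsberg, D. (1961): ``Risk, ambiguity, and the Savage axioms,'' \emph{Quarterly Journal of Economics}, 75, 643--669.

Fabbri, F., G. Principi, and L. Stanca (2024): ``Absolute and relative ambiguity attitudes,'' arXiv:2406.01343.

Fishburn, P. C. (1970): \emph{Utility Theory for Decision Making}, Wiley.

Han, X., Q. Wang, R. Wang, and J. Xia (2021): ``Cash-subadditive risk measures without quasi-convexity,'' arXiv:2110.12198.

Laeven, R. J. A., E. Rosazza Gianin, and M. Zullino (2023): ``Dynamic return and star-shaped risk measures via BSDEs,'' arXiv:2307.03447.

Rubinov, A. M. (2000): \emph{Abstract Convexity and Global Optimization}, Kluwer.

Rubinov, A. M., and I. Singer (2001): ``Topical and sub-topical functions, downward sets and abstract convexity,'' \emph{Optimization}, 50, 307--351.

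Xia, J. (2020): ``Decision making under uncertainty: A game of two selves,'' arXiv:2012.07509.

Xue, J. (2020): ``Preferences with changing ambiguity aversion,'' \emph{Economic Theory}, 69, 1--60.

\endgroup
\end{document}
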